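\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{lab}[prop]{}

\numberwithin{equation}{section}

\renewcommand{\subset}{\subseteq}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\x}{{\mathtt{x}}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Rational sums of squares and Eisenstein's criterion]
{Rational sums of squares\\ and Eisenstein's criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scheiderer proved that in every even degree $d\ge4$, and in any
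number of variables greater than two, there are irreducible forms
over $\Q$ that split into linear factors over $\C$ and are sums of
two squares over $\R$, without being sums of squares over $\Q$. We
deduce this theorem from one application of Eisenstein's criterion
and one substitution. The proof needs neither Galois theory nor
projective geometry, and it gives explicit forms in all these degrees
by a single formula.
\end{abstract}

\maketitle


\section*{Introduction}

Suppose that a polynomial over $\Q$ has been written as a sum of
squares of real polynomials. Sturmfels asked if one can then do the
same with rational polynomials. Scheiderer showed that this may be
impossible, for forms of any even degree $d\ge4$ in three or more
variables (\cite{sch} Theorem 2.1). The purpose of this note is to
give a simpler proof of his theorem.

The question matters in polynomial optimization, where one wants to
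replace numerical sums of squares certificates by exact ones. By a
theorem of Hillar \cite{hi}, a representation over a totally real
number field always leads to one over~$\Q$. Further counterexamples,
which are absolutely irreducible or even strictly positive, were found
by Laplagne \cite{la1}, \cite{la2} with the help of a computer. They
are of a different kind and do not give the theorem considered here.

Scheiderer's forms are norms of linear forms over totally imaginary
number fields of degree $d$ whose Galois group is doubly transitive.
His proof has a geometric and an arithmetic half. In the geometric
half, the $d$ conjugate hyperplanes are put in general position, the
Galois group spreads the real zeros over all their pairwise
intersections, and the vanishing ideal of these intersections is
determined by induction. Capco and Scheiderer (\cite{cs} Theorem 2.5)
replace this last step by counting points on each of $d$ lines, which
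gives the shortest version known to us. In either version, the
arithmetic half has to supply a suitable field for every~$d$. In
\cite{sch} Lemma 2.12 this rests on the existence of irreducible
polynomials of degrees $d$ and $d-1$ over finite fields, on the choice
of a positive definite polynomial subject to congruences at several
primes, and on Dedekind's theorem about cycle types.

In Section \ref{sect:proof} we shorten both halves. For the arithmetic
we take a root $\alpha$ of $g=t^d-t^{d-1}+p$, with $p$ a prime, and
note that $g(t)/(t-\alpha)$ is an Eisenstein polynomial at $\alpha-1$.
The irreducibility of $g$ comes out of the same observation. In place
of the geometry we use a substitution that turns the norm form into
$g(s)g(t)$. Evaluation at the one point $(s,t)=(\alpha,\ol\alpha)$
then finishes the proof. Section \ref{sect:further} is not needed for
the theorem. There we recover the extension to real number fields and
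the lower bound for denominators from \cite{sch}, and we comment on
more general norm forms.

The idea of using norm forms, the linear form $\sum\alpha^ix_i$, and
the obstruction coming from real zeros are all due to Scheiderer, and
our forms are members of his family. For his quartic example, the real
zero $(\alpha\ol\alpha:-\alpha-\ol\alpha:1)$ is written down in
\cite{cpsv} Section~1. Our first degree comparison in \ref{proof} is
an algebraic counterpart of the point count in \cite{cs}. In Galois
theoretic terms, Lemma \ref{degrees} gives double transitivity, and it
is a classical technique to obtain such information from a ramified
prime (see e.g.\ \cite{ks}). What we contribute is the substitution,
together with a choice of $g$ for which the arithmetic takes only a
few lines.


\section{Counterexamples from a trinomial}\label{sect:proof}

Throughout we fix $n\ge2$ and an even integer $d\ge4$, and we write
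$\x=(x_0,\dots,x_n)$. Here is Scheiderer's theorem, with the forms
made explicit:

\begin{thm}\label{main}
Let $p$ be a prime number, let $\alpha_1,\dots,\alpha_d\in\C$ be the
roots of $g(t)=t^d-t^{d-1}+p$, and put
$$f\>:=\>\prod_{j=1}^d\bigl(x_0+\alpha_jx_1+\alpha_j^2x_2+\cdots+
\alpha_j^nx_n\bigr).$$
This product of $d$ complex linear forms has integer coefficients,
and
\begin{itemize}
\item[(1)]
it is irreducible in $\Q[\x]$;
\item[(2)]
it is a sum of two squares in $\R[\x]$;
\item[(3)]
it has no representation as a sum of squares in $\Q[\x]$.
\end{itemize}
\end{thm}

For $n=2$, $d=4$ and $p=2$ one gets
\begin{align*}
f\>=\>{}&x_0^4+x_0^3x_1+x_0^3x_2+4x_0^2x_2^2-8x_0x_1^2x_2\\
&-6x_0x_1x_2^2+2x_1^4+2x_1^3x_2+4x_2^4.
\end{align*}

\begin{lab}\label{eisenstein}
We recall Eisenstein's criterion. Let $\pi$ be a prime element of a
noetherian domain $R$, and let $h\in R[t]$ be monic of positive
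degree. If $\pi$ divides all coefficients of $h$ but the leading one,
and if $\pi^2\nmid h(0)$, then $h$ is irreducible over the field of
fractions of $R$. (This is the textbook statement for the localization
$R_{(\pi)}$, which is a discrete valuation ring.)
\end{lab}

\begin{lem}\label{degrees}
The polynomial $g$ has no real root and is irreducible over $\Q$. It
has a root $\alpha$ whose complex conjugate $\ol\alpha$ is of degree
$d-1$ over $\Q(\alpha)$.
\end{lem}

\begin{proof}
Since $d$ is even, $t^{d-1}(t-1)$ is nonnegative for $t\le0$ and for
$t\ge1$. In between it is larger than $-1$. So $g$ is positive
on~$\R$.

By Gauss's lemma, the monic irreducible factors of $g$ over $\Q$ lie
in $\Z[t]$. As $g(1)=p$, one of them, say $u$, has $u(1)=\pm p$. Let
$\alpha$ be a root of $u$. Then $\pi:=\alpha-1$ is a prime element of
$\Z[\alpha]$, because
$$\Z[\alpha]/(\pi)\>\cong\>\Z[t]/(u,\,t-1)\>\cong\>\Z/p\Z.$$
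We have $g(t)=g(t)-g(\alpha)=(t-\alpha)\,h(t)$ with
\begin{equation}\label{cofactor}
h(t)\>=\>t^{d-1}+\pi\,\bigl(t^{d-2}+\alpha t^{d-3}+\cdots+
\alpha^{d-2}\bigr).
\end{equation}
Since $\alpha\equiv1$ mod $\pi$, Eisenstein's criterion shows that $h$
is irreducible over $\Q(\alpha)$. Now $u/(t-\alpha)$ is a monic
divisor of $h$ over $\Q(\alpha)$, and it vanishes at $\ol\alpha$,
since $u$ is real and $\ol\alpha\ne\alpha$. So it is equal to $h$.
Hence $u=g$, and $h$ is the minimal polynomial of $\ol\alpha$ over
$\Q(\alpha)$.
\end{proof}

\begin{lab}\label{proof}
We now prove Theorem \ref{main}. The coefficients of $f$ are symmetric
polynomials over $\Z$ in the $\alpha_j$, so they are integers. From
the definition we read off
\begin{align}
f(t,\,-1,\,0,\dots,0)\>&=\>g(t),\label{sub1}\\
f(st,\,-s-t,\,1,\,0,\dots,0)\>&=\>\prod_{j=1}^d(s-\alpha_j)
(t-\alpha_j)\>=\>g(s)\,g(t).\label{sub2}
\end{align}
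If $f$ were a product of two rational polynomials of degree less than
$d$, then by \eqref{sub1} the same would be true of $g$. So (1)
follows from the lemma. For (2), let $q$ be the product of those
factors of $f$ for which $\im\alpha_j>0$. Since no $\alpha_j$ is real,
we have $f=q\ol q=(\re q)^2+(\im q)^2$.

For (3), suppose that $f=\sum_\nu f_\nu^2$ with $f_\nu\in\Q[\x]$. Then
$\deg(f_\nu)\le\frac d2$, since leading forms of real squares cannot
cancel. By \eqref{sub2},
$$g(s)\,g(t)\>=\>\sum_\nu P_\nu(s,t)^2,\qquad
P_\nu\>:=\>f_\nu(st,\,-s-t,\,1,\,0,\dots,0)\in\Q[s,t].$$
In each of the two variables, $P_\nu$ has degree at most
$\frac d2<d-1$. Take $\alpha$ as in the lemma. The numbers
$P_\nu(\alpha,\ol\alpha)$ are real, because $\alpha\ol\alpha$ and
$\alpha+\ol\alpha$ are. Their squares add up to
$g(\alpha)g(\ol\alpha)=0$, and so
$$P_\nu(\alpha,\ol\alpha)\>=\>0\quad\text{for all }\nu.$$
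Since $\ol\alpha$ has degree $d-1$ over $\Q(\alpha)$, the polynomial
$P_\nu(\alpha,t)$ is zero. Thus, if we write
$P_\nu=\sum_ic_{\nu i}(s)\,t^i$, every $c_{\nu i}\in\Q[s]$ vanishes at
$\alpha$. Since $\alpha$ has degree $d$ over $\Q$, every $c_{\nu i}$
is zero. This gives $g(s)g(t)=0$ in $\Q[s,t]$, which is absurd. The
theorem is proved.
\qed
\end{lab}


\section{Number fields, denominators and other norm forms}
\label{sect:further}

Let $p$, $g$ and $f$ be as in Theorem \ref{main}, and let $\alpha$,
$\pi$ and $h$ be as in the proof of Lemma \ref{degrees}. The freedom
in the choice of $p$ leads to an explicit version of \cite{sch}
Corollary 2.11:

\begin{cor}\label{numberfield}
Let $k\subset\R$ be a number field whose discriminant is not divisible
by~$p$. Then $f$ is not a sum of squares in $k[\x]$.
\end{cor}

\begin{proof}
The ring $\Z[\alpha]_{(\pi)}$ defines a prime of $\Q(\alpha)$ above
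$p$, with uniformizer $\pi$. This prime is unramified in $k(\alpha)$,
since $p$ is unramified in $k$ and since unramified extensions stay
unramified under base change (\cite{ne} Proposition II.7.2, applied to
the completions). So $\pi$ is a prime element in a discrete valuation
ring of $k(\alpha)$, and \eqref{cofactor} shows that $h$ is
irreducible over $k(\alpha)$. The minimal polynomial of $\alpha$ over
$k$ is real, so we can use it in place of $u$ at the end of the proof
of Lemma \ref{degrees}. We find that $\alpha$ has degree $d$ over $k$,
and that $\ol\alpha$ has degree $d-1$ over $k(\alpha)$. The proof of
(3) in \ref{proof} now applies with $k$ in place of~$\Q$.
\end{proof}

In \ref{proof} there is room to spare between $\frac d2$ and $d-1$.
Using it, we get the lower bound of \cite{sch} Theorem 3.3 for our
forms:

\begin{cor}\label{denominators}
Let $w\in\Q[\x]$ be a nonzero form such that $fw$ is a sum of squares
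in $\Q[\x]$. Then $\deg(w)\ge d-2$.
\end{cor}

\begin{proof}
For a polynomial $c(T)$ of degree at most $n-2$, let $\xi(s,t)$ be the
vector of coefficients of $1,T,\dots,T^n$ in $(T-s)(T-t)\,c(T)$. Every
complex polynomial of degree $n$ has such a factorization, so
$(fw)(\xi(s,t))$ is nonzero as a polynomial in $s$, $t$ and the
coefficients of $c$. Fix $c\in\Q[T]$ for which it remains nonzero in
$\Q[s,t]$. The point $\xi(\alpha,\ol\alpha)$ is a real zero of
$\sum_i\alpha^ix_i$, and hence of $f$. If $fw=\sum_\nu f_\nu^2$ over
$\Q$ and $\deg(w)<d-2$, then the polynomials $f_\nu(\xi(s,t))$ vanish
at $(\alpha,\ol\alpha)$ and have degree less than $d-1$ in each
variable. As in \ref{proof} they are all zero, against the choice
of~$c$.
\end{proof}

\begin{rem}
The argument in \ref{proof} works for every monic irreducible
$g\in\Q[t]$ of degree $d$ without real roots, provided that
$\ol\alpha$ has degree larger than $\frac d2$ over $\Q(\alpha)$ for
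some root $\alpha$. (The coefficients of $f$ are then rational.) In
particular it works whenever the Galois group of $g$ is doubly
transitive.
\end{rem}

\begin{rem}
On his way to Theorem \ref{main}, Scheiderer proves (1)--(3) for
$f=N_{K/\Q}(l)$, where $K\subset\C$ is any totally imaginary field of
degree $d$ with doubly transitive Galois action, and where
$l\in K[\x]$ is any linear form whose conjugates $l=l_1,\dots,l_d$ are
in general position (\cite{sch} Theorem 2.6). We did not need this
criterion. For completeness we include a proof, which is essentially
the one in \cite{cs}. It only uses that any three of the $l_j$ are
linearly independent.

A rational factor of $f$ that is divisible by one $l_j$ is divisible
by all of them, which gives (1). Complex conjugation pairs off the
$l_j$, which gives (2). Suppose that $f=\sum_\nu f_\nu^2$ over $\Q$.
Each $f_\nu$ vanishes on the real subspace $\re l=\im l=0$, and
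therefore lies in the ideal $(l,\ol l)$ of $\C[\x]$. Restrict to the
hyperplane $l=0$, using coordinates defined over $K$. There $f_\nu$
has coefficients in $K$ and is divisible by $\ol l$. As
$\Gal(\ol\Q/K)$ permutes $l_2,\dots,l_d$ transitively, the restriction
of $f_\nu$ is divisible by the restrictions of all these $d-1$ forms,
which are pairwise nonproportional. Its degree is at most
$\frac d2<d-1$, so it is zero. Hence $l$ divides every $f_\nu$, and
$l^2$ divides $f$, a contradiction.
\end{rem}


\end{document}
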